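\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OS}{\mathrm{OS}}
\newcommand{\rOS}{\overline{\mathrm{OS}}}
\newcommand{\rI}{\overline{\Im}}
\newcommand{\La}{{\textstyle\bigwedge}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{\textbf{Orlik--Solomon algebras determine the Tutte polynomials of
matroids of girth $g$ and rank at most $2g-3$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
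\maketitle

\noindent\textbf{Abstract:}
Let $\M$ be a simple matroid of rank $r$ whose smallest circuit has $g$
elements. We prove that if $r\leq 2g-3$, then the Orlik--Solomon $\C$-algebra
of $\M$ determines its Tutte polynomial, and even its lattice of cyclic flats
labelled by ranks and sizes. The bound is best possible for every $g$. The case
$g=3$ is Falk's conjecture, recently proved by Luo, Wu and Lai, and the new
cases include the paving matroids of every rank at least four. For
$r\leq 2g-4$ we characterize the pairs of matroids with isomorphic algebras.
We also show that a finite projective plane and its dual have isomorphic
algebras, which answers another question of Falk in the negative.

\smallskip
\noindent\textbf{Keywords:} matroid; Orlik--Solomon algebra; Tutte polynomial;
girth; cyclic flat\\
\noindent\textbf{AMS subject classifications:} 05B35; 52C35; 16W50

\section{Introduction}

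All matroids are finite, and our terminology follows Oxley~\cite{Oxley}. Let
$\M$ be a simple matroid of rank $r$ on a set $E$ of $n$ elements, with rank
function $\rk$ and closure operator $\cl$. The \emph{girth} $g$ of $\M$ is the
least size of a circuit, or $\infty$ if there is no circuit. Thus $g\geq3$. We
call $\M$ \emph{paving} if $g\geq r$. The Tutte polynomial of $\M$ is
\[
T_{\M}(x,y)=\sum_{S\subseteq E}(x-1)^{r-\rk S}(y-1)^{|S|-\rk S}.
\]
A flat is \emph{cyclic} if it is a union of circuits. A \emph{minimal} cyclic
flat is one that is minimal among the nonempty cyclic flats. The
\emph{configuration} of $\M$ is the abstract lattice of its cyclic flats, each
labelled by its rank and size.

Let $\mathcal{E}$ be the exterior algebra of $\C^E=\bigoplus_{i\in E}\C e_i$,
and let $e_S$ be the product of the $e_i$, $i\in S$, in a fixed order. Let
$\partial$ be the graded derivation of $\mathcal{E}$ with $\partial e_i=1$, and
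let $\Im(\M)$ be the ideal generated by the elements $\partial e_C$ for the
circuits $C$. For $S\subseteq E$ put
\[
L_S=\Bigl\{\lambda\in\C^S:\sum_{i\in S}\lambda_i=0\Bigr\}\subseteq\C^E,
\qquad V=L_E,\qquad \rI(\M)=\Im(\M)\cap\La V .
\]

\begin{definition}
The \emph{Orlik--Solomon algebra} of $\M$ is $\OS(\M)=\mathcal{E}/\Im(\M)$, and
the \emph{reduced} algebra is $\rOS(\M)=\La V/\rI(\M)$. We say that $\OS(\M)$
\emph{determines} an invariant of $\M$ if this invariant takes the same value on
every simple matroid $\N$ with $\OS(\N)\cong\OS(\M)$ as ungraded $\C$-algebras.
\end{definition}

For background on these algebras, see \cite{Falk2001,OS,Yuz}.
Falk~\cite{Falk1997} conjectured that $\OS(\M)$ determines $T_{\M}(x,y)$ when
$r=3$, and proved this when all nonlocal components of the first resonance
variety have dimension two. Cordovil and Forge~\cite{CF} settled the case of
matroids realizable over $\mathbb{R}$. The conjecture is now a theorem.

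\begin{theorem}[Luo, Wu and Lai \cite{LWL}]\label{thm:LWL}
If $\M$ is simple and $r\leq3$, then $\OS(\M)$ determines $T_{\M}(x,y)$.
\end{theorem}

Eschenbrenner and Falk~\cite{EF} gave counterexamples in every rank $r\geq4$,
and Cordovil and Forge~\cite{CF} gave connected ones. So
Theorem~\ref{thm:LWL} cannot be improved in terms of the rank alone. We show
that it is the first case of a sharp bound relating the rank to the girth.

\begin{theorem}\label{thm:main}
Let $\M$ be a simple matroid of rank $r$ and girth $g$. If $r\leq 2g-3$, then
$\OS(\M)$ determines the configuration of $\M$ and the polynomial
$T_{\M}(x,y)$. For all integers $g\geq3$ and $r\geq2g-2$, there is a simple
matroid of rank $r$ and girth $g$ whose Tutte polynomial is not determined by
its Orlik--Solomon algebra.
\end{theorem}

The first assertion follows from a result that holds in every rank.

\begin{theorem}\label{thm:rigid}
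Let $\M$ and $\N$ be simple matroids of girth $g<\infty$, and let
$\varphi\colon\rOS(\M)\to\rOS(\N)$ be a graded isomorphism.
\begin{enumerate}
\item[\rm(i)] Let $F$ be a nonempty cyclic flat of $\M$ that has rank at most
$2g-5$, or has rank $2g-4$ and is not minimal. Then $\varphi(L_F)=L_G$ for a
cyclic flat $G$ of $\N$ of the same rank and size.
\item[\rm(ii)] For every $s$, the two matroids have equally many minimal cyclic
flats of rank $2g-4$ and size $s$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $g=3$, part (i) is empty and part (ii) is the count of lines obtained in
\cite{LWL}. As there, we project onto flats and use the description of
resonance due to Libgober and Yuzvinsky~\cite{LY}. In higher rank a count is not
enough, because the Tutte polynomial also depends on how the cyclic flats are
nested. This is the role of part (i). The examples in the second assertion of
Theorem~\ref{thm:main} are instances of the construction in \cite{EF}.
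\end{remark}

Section 2 contains the lemmas. In Section 3 we prove both theorems and draw
consequences for paving matroids and for the classification of Orlik--Solomon
algebras. Section 4 records what is left open.

\section{Preliminary lemmas}

The algebra $\OS(\M)$ is defined in the same way for any loopless matroid. We
use the following standard facts about it; see \cite{OS,Yuz}.
\begin{enumerate}
\item[(O1)] A nonempty set $S$ is dependent if and only if
$\partial e_S\in\Im(\M)$. These elements span $\rI(\M)$.
\item[(O2)] $\Im(\M)\cap\La\C^S=\Im(\M|S)$ for every $S\subseteq E$.
\item[(O3)] Identifying parallel elements identifies $\OS(\M)$ with the algebra
of the simplification. In particular, a vector lies in $\Im(\M)$ if and only if
it sums to zero on each parallel class.
\end{enumerate}
For $a\in S$ we have $\partial e_S=\pm\prod_{i\in S-a}(e_i-e_a)$, which spans
the top exterior power of $L_S$. Since every dependent set contains a circuit,
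and the closure of a circuit is cyclic, the part of $\rI(\M)$ of degree $p$ is
\begin{equation}\label{eq:ideal}
\rI_p(\M)=\sum_Z\La^{\rk Z}L_Z\wedge\La^{p-\rk Z}V,
\end{equation}
where $Z$ runs over the nonempty cyclic flats of rank at most $p$.

Following \cite{CDFV}, we call a subspace $U\subseteq V$ \emph{$p$-singular} if
$\La^pU\subseteq\Im(\M)$. By (O1), for $S\neq\varnothing$ the space $L_S$ is
$p$-singular exactly when $p\geq\rk S$.

\begin{lemma}\label{lem:reduce}
Let $\M$ and $\N$ be nonempty simple matroids. Then $\OS(\M)\cong\OS(\N)$ as
ungraded algebras if and only if $\rOS(\M)\cong\rOS(\N)$ as graded algebras. In
that case $\M$ and $\N$ have the same size, rank and girth.
\end{lemma}

\begin{proof}
If $e\in\C^E$ and $\partial e=1$, then
$\omega=\partial(e\omega)+e\,\partial\omega$ for all $\omega$. Hence
$\Im=\rI\oplus e\rI$ and $\OS(\M)\cong\rOS(\M)\otimes\La(\C e)$. This proves
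sufficiency, and shows that $\OS(\M)/(e)\cong\rOS(\M)$ whenever
$\partial e\neq0$.

Bell and Zhang~\cite{BZ} proved that connected graded algebras that are finitely
generated in degree one are isomorphic as graded algebras as soon as they are
isomorphic. So for necessity we may take a graded isomorphism
$\psi\colon\OS(\M)\to\OS(\N)$. Choose $e$ with $\partial e\neq0$ and
$\partial\psi(e)\neq0$, and pass to the quotients by $e$ and $\psi(e)$.

Finally, $n=1+\dim V$, the rank is the least $p$ for which $V$ is $p$-singular,
and $g-1$ is the least degree in which $\rI$ is nonzero.
\end{proof}

Let $\xi_i$ be the $i$-th coordinate function on $\C^E$. Let $\rho_S$ be the
coordinate projection onto $\C^S$, extended to an endomorphism of the algebra
$\mathcal{E}$. The support $\supp U$ of a subspace $U$ is the set of $i$ with
$\xi_i|_U\neq0$. A set $T$ is \emph{$U$-independent} if the forms $\xi_i|_U$,
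$i\in T$, are linearly independent, and we write
$U^T=\{\lambda\in U:\rho_T\lambda=0\}$. A \emph{cover} of a flat $T$ is a flat
of rank $\rk T+1$ containing $T$.

\begin{lemma}\label{lem:residue}
Let $T$ be an independent flat of $\M$ with $t$ elements.
\begin{enumerate}
\item[\rm(i)] Suppose that $\eta\in\La\C^{E\setminus T}$, that the vectors
$\rho_T\mu_1,\dots,\rho_T\mu_t$ are linearly independent, and that
$\eta\,\mu_1\cdots\mu_t\in\Im(\M)$. Then $\eta\in\Im(\M/T)$.
\item[\rm(ii)] If $U$ is $p$-singular, $t<p$ and $T$ is $U$-independent, then
$U^T$ is $(p-t)$-singular for $\M/T$. If $t=p-1$, then every vector of $U^T$ sums
to zero on each cover of $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the linear map that sends $e_Se_T$ to $e_S$ for $S\cap T=\varnothing$,
and kills the monomials not divisible by $e_T$. It sends $e_S$ and
$\partial e_S$ to $\pm e_{S\setminus T}$ and $\pm\partial e_{S\setminus T}$ if
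$T\subseteq S$, and to zero otherwise. These elements, for dependent $S$, span
$\Im(\M)$. So the map takes $\Im(\M)$ into $\Im(\M/T)$. It sends
$\eta\,\mu_1\cdots\mu_t$ to a nonzero multiple of $\eta$, which proves (i). Part
(ii) follows from (i) and (O3).
\end{proof}

\begin{lemma}\label{lem:closed}
Let $F$ be a nonempty flat of rank $p$ of a simple matroid $\M$.
\begin{enumerate}
\item[\rm(i)] The only $p$-singular subspace containing $L_F$ is $L_F$.
\item[\rm(ii)] If $\M|F$ is connected, then no hyperplane of $L_F$ is
$(p-1)$-singular.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $B$ be a basis of $F$, and let $\lambda$ lie in such a subspace. Then
$\partial e_B\wedge\lambda\in\Im(\M)$. If $\lambda_j\neq0$ for some $j\notin F$,
then $\partial e_B\in\Im(\M/j)$ by Lemma~\ref{lem:residue}. This is false,
because $B$ is independent in $\M/j$.

(ii) A hyperplane has an equation $\sum\gamma_i\lambda_i=0$ with
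$\gamma_a\neq\gamma_b$ for some $a,b\in F$. Since $a$ and $b$ lie in a common
circuit, there is a set $T$ such that $T\cup a$ and $T\cup b$ are bases of $F$.
For each $c\in T$ the hyperplane contains a vector $\mu_c\in e_c+\C e_a+\C e_b$.
In $\M|(T\cup\{a,b\})$ the set $T$ is an independent flat. By (O2) and
Lemma~\ref{lem:residue}(i) with $\eta=1$, the product of these $p-1$ vectors is
not in $\Im(\M)$.
\end{proof}

The next lemma is a form of the theorem of Libgober and Yuzvinsky~\cite{LY}; see
also \cite{FY}. We need it for matroids that may not be realizable, so we
include the short argument.

\begin{lemma}\label{lem:LY}
Let $\M$ be a simple matroid.
\begin{enumerate}
\item[\rm(i)] Let $\mu,\nu\in V$ satisfy $\mu\nu\in\Im(\M)$. If $X$ is a line with
$0\neq\rho_X\mu\in L_X$ and $\rho_X\nu=0$, then $\nu=0$.
\item[\rm(ii)] Let $U$ be $2$-singular. Suppose that $\rho_X$ maps $U$
bijectively onto $L_X$ for every line $X$ with $\dim\rho_XU\geq2$. Then for each
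such $X$ and each $j\in\supp U$ there is an $i\in X$ with $\xi_j|_U=\xi_i|_U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be $2$-singular with $\dim U\geq2$, and put $S=\supp U$. Call a line $X$
\emph{active} if $\dim\rho_XU\geq2$. Since
$\rho_X\rI_2(\M)\subseteq\La^2L_X$, an active line has $\rho_XU\subseteq L_X$.
Join two points of $S$ if the line through them is not active, and let
$\pi_\alpha$ be the components of this graph. The forms $\xi_i|_U$ are
proportional on each component, so there are at least two components.

Let $J$ be the incidence matrix of the active lines against $S$, and let
$Q=J^{\mathsf T}J-\mathbf{1}\mathbf{1}^{\mathsf T}$. Then $U\subseteq\ker Q$. Off
the diagonal, $Q$ has entry $-1$ on the edges of the graph and $0$ elsewhere. So
$Q$ is a direct sum of singular irreducible blocks $Q_\alpha$. By the
Perron--Frobenius theorem, the least eigenvalue $\varepsilon_\alpha\leq0$ of
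$Q_\alpha$ is simple and has a positive eigenvector $u_\alpha$, which we
normalize to have sum $1$. Then
\[
\|Ju_\alpha\|^2=1+\varepsilon_\alpha\|u_\alpha\|^2\leq1,\qquad
\langle Ju_\alpha,Ju_\beta\rangle=1\quad(\alpha\neq\beta).
\]
By the Cauchy--Schwarz inequality, all $\varepsilon_\alpha$ vanish and all
$Ju_\alpha$ are equal. In particular, $U$ lies in the span of the $u_\alpha$.

(i) Suppose that $\nu\neq0$, and take $U=\langle\mu,\nu\rangle$. The line $X$ is
not active, so $X\cap S$ lies in one component. Then $\rho_X\mu$ is a nonzero
multiple of a nonnegative vector, and its sum cannot be zero.

(ii) On an active line $X$ the forms $\xi_i|_U$ are nonzero and pairwise
nonproportional. As the $Ju_\alpha$ are equal, $X$ meets each component in
exactly one point, and $u=\sum u_\alpha$ is constant on $X$. Any two points in
different components lie on an active line. Hence $u$ is constant on $S$, and
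every vector of $U$ is constant on each component.
\end{proof}

For the rest of this section, $\M$ and $\N$ are simple matroids of girth
$g=k+1<\infty$ on $E$ and $E'$, and a graded isomorphism of their reduced
algebras is given. We use it to regard $V$ as a subspace of both $\C^E$ and
$\C^{E'}$, so that $\rI(\M)=\rI(\N)$. The analogues for $\N$ of $e_i$, $L_S$ and
$\rho_S$ are written $f_a$, $W_S$ and $\sigma_S$. Each statement below also holds
with $\M$ and $\N$ interchanged.

Nonempty cyclic flats $F$ of $\M$ and $G$ of $\N$ with $L_F=W_G$ are called
\emph{common}. They have the same size and the same rank. We record three
elementary facts.
\begin{enumerate}
\item[(G1)] Every set of at most $k-1$ elements is an independent flat. A
nonempty cyclic flat has rank at least $k$, so it is connected if its rank is at
most $2k-2$.
\item[(G2)] Let $F$ be a minimal cyclic flat of rank $p$. Then $\M|F$ is uniform,
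$|F|>p$, and the subsets of $F$ of size less than $p$ are independent flats. If
$Z\neq F$ is a nonempty cyclic flat with $\rk Z\leq p$, then $Z\cap F$ is a proper
flat of both, so $|Z\cap F|\leq\rk Z-1$. When equality holds, we call $Z$
\emph{adjacent} to $F$.
\item[(G3)] With $F$ as in (G2), let $T\subseteq F$ have fewer than $p$ elements,
and let $X\neq F$ be a dependent cover of $T$. Then $X\cap F=T$, and the coloops
of $\M|X$ lie in $T$. Removing them leaves a cyclic flat $Z$ adjacent to $F$ with
$X\setminus T\subseteq Z$ and $Z\cap F\subseteq T$.
\end{enumerate}
By (G2), $\rho_F$ kills every term of \eqref{eq:ideal} with $Z\neq F$. So
$\rho_F\rI_p\subseteq\La^pL_F$, and therefore
\begin{equation}\label{eq:into}
\rho_FU\subseteq L_F\quad\text{whenever $U$ is $p$-singular and }
\dim\rho_FU\geq p .
\end{equation}

\begin{lemma}\label{lem:propagate}
Let $G$ be a cyclic flat of $\N$ of rank $p\leq2k-2$. If $W_G\supseteq L_Z$ for a
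nonempty cyclic flat $Z$ of $\M$, then $G$ is common.
\end{lemma}

\begin{proof}
Put $U=W_G$, $z=\rk Z$ and $q=p-z+1$, so that $1\leq q\leq k-1$. Let $B_0$ be a
basis of $Z$. The product of $\partial e_{B_0}$ with any $q$ vectors of $U$ lies
in $\Im(\M)$. By (G1) and Lemma~\ref{lem:residue}(i), no $q$-subset of
$E\setminus Z$ is both $U$-independent and independent in $\M/Z$.

Edmonds' matroid intersection theorem (see \cite{Oxley}) says that the largest
size of a common independent set of two matroids is the minimum of
$\rk_1(Y)+\rk_2(Y^c)$ over all subsets $Y$. Applying it and taking a closure, we
obtain a flat $F\supseteq Z$ of $\M$ with
\[
\rk F+t\leq p,\qquad\text{where }t=\dim\rho_{E\setminus F}U .
\]
The subspace $U\cap L_F$ has codimension $t$ in $U$. Suppose that $t\geq1$, and
choose a hyperplane $U'$ of $U$ containing it. A product of $p-1$ vectors of $U'$
is a sum of products having at least $p-t\geq\rk F$ factors in $L_F$. So $U'$ is
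$(p-1)$-singular, contrary to (G1) and Lemma~\ref{lem:closed}(ii).

Hence $W_G\subseteq L_F$ and $\rk F\leq p$. Lemma~\ref{lem:closed}(i) gives
$W_G=L_F$. If $\M|F$ had a coloop $i$, then $L_{F-i}$ would be a
$(p-1)$-singular hyperplane of $W_G$. So $F$ is cyclic.
\end{proof}

We now fix $p$ with $k\leq p\leq2k-2$, and assume until the end of the section
that
\begin{equation}\label{eq:hyp}
\text{every nonempty cyclic flat of $\M$ or $\N$ of rank less than $p$ is common.}
\end{equation}
A cyclic flat of rank $p$ that is not common is called \emph{exceptional}. By
Lemma~\ref{lem:propagate}, exceptional flats are minimal.

\begin{lemma}\label{lem:link}
For each exceptional flat $G$ of $\N$ there is an exceptional flat $F$ of $\M$
such that $\rho_F$ and $\sigma_G$ restrict to bijections $W_G\to L_F$ and
$L_F\to W_G$. Moreover, $\M$ and $\N$ have equally many exceptional flats of each
size.
\end{lemma}

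\begin{proof}
Below, $F$ and $G$ run over exceptional flats. Let $\mathcal{C}$ be the sum of
the terms of \eqref{eq:ideal} in which $Z$ is common. This space is the same for
$\M$ and $\N$. Every $\omega\in\rI_p$ is congruent to $\sum_F\rho_F\omega$ modulo
$\mathcal{C}$, and $\sigma_G\mathcal{C}=0$. Hence $\sum_F\sigma_G\rho_F$ is the
identity on $\La^pW_G$. Put
\[
\tau(F,G)=\operatorname{tr}\bigl(\sigma_G\rho_F\,|\,\La^pW_G\bigr)
=\operatorname{tr}\bigl(\rho_F\sigma_G\,|\,\La^pL_F\bigr).
\]
Then
\begin{equation}\label{eq:trace}
\sum_F\tau(F,G)=\binom{|G|-1}{p},\qquad\sum_G\tau(F,G)=\binom{|F|-1}{p}.
\end{equation}

Suppose that $\tau(F,G)\neq0$. By \eqref{eq:into}, $\rho_FW_G\subseteq L_F$ and
$\sigma_GL_F\subseteq W_G$. We claim that $\rho_F$ is injective on $W_G$.

Fix $a\in F$, and take $\omega\in\La^pW_G$ with $\sigma_G\rho_F\omega\neq0$. We
have $\rho_F\omega=\sum_Bc_B\prod_{i\in B}(e_i-e_a)$, where $B$ runs over the
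$p$-subsets of $F-a$ and $c_B$ is the coefficient of $e_B$ in $\omega$. So some
$B$ is $W_G$-independent and has $\sigma_G$ injective on $L_{B\cup a}$.

Let $\lambda\in W_G$ satisfy $\rho_F\lambda=0$, and let $T\subseteq B$ have $p-2$
elements. The space $W_G^T$ is $2$-singular for $\M/T$. It contains $\lambda$,
and also a vector $\mu$ with $\rho_F\mu\neq0$. By (G2), $F\setminus T$ is a line
of $\M/T$ whose points have no parallel elements. Lemma~\ref{lem:LY}(i), applied
to the simplification of $\M/T$, shows that $\lambda$ sums to zero on each cover
of $T$. By (G3), $\lambda\in\sum_ZL_Z$, where $Z$ runs over cyclic flats of rank
less than $p$ that are adjacent to $F$ and have $Z\cap F\subseteq T$.

By \eqref{eq:hyp}, each of these satisfies $L_Z=W_{Z'}$ for a cyclic flat $Z'$ of
$\N$. Now $\sigma_G$ maps $L_{Z\cap F}$ injectively into $W_{Z'\cap G}$, and
$|Z'\cap G|\leq\rk Z-1=|Z\cap F|$. Therefore
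\[
\sigma_GL_{Z\cap F}=W_{Z'\cap G}.
\]
The sets $Z\cap F$ have at least $k-1$ elements and lie in $T$, where
$|T|\leq2k-4$. So any two of them share at least two elements, and hence any two
of the sets $Z'\cap G$ intersect. As a vector of $\C^{E'}$, $\lambda$ is
supported on the union of the sets $Z'\cap G$. It follows that
\[
\lambda\in\sum_ZW_{Z'\cap G}\subseteq\sigma_GL_T .
\]
This holds for every $(p-2)$-subset $T$ of $B$. Since $\sigma_G$ is injective on
$L_B$ and $\bigcap_TL_T=0$, we get $\lambda=0$. This proves the claim.

By symmetry $\sigma_G$ is injective on $L_F$. So both maps are bijective and
$|F|=|G|$. The first assertion now follows from \eqref{eq:trace}. For the second,
sum $\tau(F,G)$ over all pairs with $|F|=|G|=s$ in the two possible orders.
\end{proof}

From now on we assume in addition that $p\leq2k-3$, which forces $p\geq k\geq3$.
Our aim is to show that there are no exceptional flats.

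\begin{lemma}\label{lem:adjacent}
No common cyclic flat is adjacent to an exceptional flat. Consequently, let $F$
be an exceptional flat of $\M$ and $T\subseteq F$. If $|T|=p-1$, then every
dependent cover of $T$ is exceptional. If $|T|=p-2$, then $\M/T$ is simple.
\end{lemma}

\begin{proof}
The consequences follow from the first sentence by (G3) and \eqref{eq:hyp}. To
prove the first sentence, take a counterexample, in either matroid, whose common
flat has the least possible rank $z$. We may assume that it consists of an
exceptional flat $G$ and a common flat $Z'$ of $\N$, with $W_{Z'}=L_Z$. Choose $F$
as in Lemma~\ref{lem:link}. Then $\rho_F$ embeds $W_{Z'\cap G}$ in
$L_{Z\cap F}$, so $Z$ is adjacent to $F$. Put
\[
A=Z\cap F,\qquad A'=Z'\cap G,\qquad q=p-z+2 .
\]
Then $|A|=|A'|=z-1$, $|F\setminus Z|\geq q$ and $2\leq q\leq k-1$. We shall show
that $W_G\subseteq\C^F$. This gives $W_G=L_F$, a contradiction.

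\textbf{Step 1.} \emph{The support of $W_G$ in $E$ lies in $Z\cup F$.}

For a $q$-subset $B$ of $E\setminus Z$, which is an independent flat by (G1), put
\[
\mathcal{S}_B=\Im(\M/B)\cap\La^{z-2}L_Z .
\]
Let $Y$ be a $(z-1)$-subset of $Z$. By (O1) and (O2),
$\partial e_Y\in\mathcal{S}_B$ exactly when $Y\cup B$ is dependent, and these
elements span $\mathcal{S}_B$. Define $\mathcal{S}'_{B'}\subseteq\La^{z-2}W_{Z'}$
in the same way for $q$-subsets $B'$ of $E'\setminus Z'$. We claim that
\begin{equation}\label{eq:S}
\mathcal{S}'_{B'}\subseteq\mathcal{S}_B\quad\text{if $B$ is
$W_{Z'\cup B'}$-independent.}
\end{equation}
Indeed, let $Y'\subseteq Z'$ have $z-1$ elements, let $Y'\cup B'$ be dependent,
and fix $a\in Y'$. Then $\partial f_{Y'}\prod_{b\in B'}(f_b-f_a)\in\rI(\M)$. The
coordinates in $B$ vanish on $W_{Z'}=L_Z$, so the vectors $\rho_B(f_b-f_a)$ are
linearly independent. Lemma~\ref{lem:residue}(i) gives
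$\partial f_{Y'}\in\mathcal{S}_B$.

Now suppose that $j\in\supp W_G$ and $j\notin Z\cup F$. The set $F\setminus Z$ is
$W_G$-independent, so it has a $(q-1)$-subset $B_1$ such that $B_1\cup j$ is
$W_G$-independent. These $q$ coordinates vanish on $W_{A'}$. Hence $B_1\cup j$ is
$W_{A'\cup B'}$-independent for some $q$-subset $B'$ of $G\setminus Z'$. In turn,
$B'$ is $L_F$-independent, because $\sigma_GL_F=W_G$, and its coordinates vanish
on $L_A$. So $B'$ is $L_{A\cup B}$-independent for some $q$-subset $B$ of
$F\setminus Z$. The set $A\cup B\subseteq F$ has $p+1$ elements and is dependent.
By \eqref{eq:S} and its symmetric form,
\[
\partial e_A\in\mathcal{S}_B\subseteq\mathcal{S}'_{B'}\subseteq
\mathcal{S}_{B_1\cup j}.
\]
So $A\cup B_1\cup j$ is dependent. This is impossible, because $A\cup B_1$ is a
basis of $F$ and $j\notin F$.

\textbf{Step 2.} \emph{The support of $W_G$ does not meet $Z\setminus F$.}

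Suppose that it contains $j\in Z\setminus F$. The vectors $e_i-e_m$ with $i\in A$
and $m\in F\setminus Z$ span $L_F$. So for some such $i$ and $m$ there is
$\mu\in W_G$ with $\rho_F\mu=e_i-e_m$ and $\mu_j\neq0$. Choose a $(p-1)$-set $T$
with $A-i\subseteq T\subseteq F\setminus\{i,m\}$. By Lemma~\ref{lem:residue}(ii),
$\mu$ sums to zero on $X=\cl(T\cup j)$. Hence $\mu_{j'}\neq0$ for some
$j'\in X\setminus T$ other than $j$. Since $X\cap F=T$, Step 1 gives
$j'\in Z\setminus F$.

The flat $X\cap Z$ contains $(A-i)\cup\{j,j'\}$ and does not contain $i$. It is
therefore a dependent cover of $A-i$, of rank $z-1$. By (G3), some cyclic flat of
rank less than $z$ is adjacent to $F$. It is common by \eqref{eq:hyp}, which
contradicts the choice of $z$.
\end{proof}

Suppose that exceptional flats exist. Let $h+1$ be their largest size, taken over
both matroids, and call the exceptional flats of this size \emph{large}. Note
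that $h\geq p$.

\begin{lemma}\label{lem:net}
Let $G$ be a large flat of $\N$. There are $h+1$ disjoint subsets of $E$, called
\emph{classes}, of a common size $d\geq2$ and with the following properties.
\begin{enumerate}
\item[\rm(i)] $W_G$ consists of the vectors of $V$ that are constant on each class
and zero outside the classes.
\item[\rm(ii)] Any $p$ points from distinct classes span a large flat, which
consists of one point from each class. We call these flats the \emph{base flats}
of $W_G$.
\end{enumerate}
In particular, any $p-1$ points from distinct classes lie in exactly $d$ base
flats.
\end{lemma}

\begin{proof}
Write $W=W_G$, and choose $F$ as in Lemma~\ref{lem:link}. We first show that
every $W$-independent $p$-set spans a large flat $X$ such that $\rho_X$ maps $W$
bijectively onto $L_X$. This is true for the $p$-subsets of $F$. The
$W$-independent $p$-sets are the bases of a matroid, so it suffices to see that
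the property survives a single exchange.

Let $T$ be a $(p-1)$-subset of such a flat, let $T\cup j$ be $W$-independent, and
put $X'=\cl(T\cup j)$. Some vector $\mu\in W^T$ has $\mu_j\neq0$, and it sums to
zero on $X'$. So $X'$ is a dependent cover of $T$, and it is exceptional by
Lemma~\ref{lem:adjacent}. By \eqref{eq:into}, $\rho_{X'}W\subseteq L_{X'}$. Let
$T_0\subseteq T$ have $p-2$ elements. The kernel of $\rho_{X'}$ on $W$ lies in
$W^{T_0}$, which is $2$-singular for the simple matroid $\M/T_0$ and contains
$\mu$. By Lemma~\ref{lem:LY}(i), this kernel is zero. Thus $|X'|\geq h+1$, and
equality holds by the choice of $h$. So the property survives.

It follows that Lemma~\ref{lem:LY}(ii) applies to $W^{T_0}$ in $\M/T_0$ for every
$(p-2)$-subset $T_0$ of $F$. Let $j\in\supp W\setminus F$, and write
$\xi_j=\sum_{i\in F}\gamma_i\xi_i$ on $W$, where $\gamma$ is not constant. On
$W^{T_0}\cong L_{F\setminus T_0}$, the form $\xi_j$ is zero or is one of the
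$\xi_i$, $i\in F\setminus T_0$. Every three elements of $F$ avoid some $T_0$. So on
any three elements, the values of $\gamma$ are $c,c,c$ or $c+1,c,c$ in some order.
Hence $\gamma$ is a constant plus the indicator function of one element $i$, and
$\xi_j=\xi_i$ on $W$.

Define the classes to be the sets $\{j:\xi_j|_W=\xi_i|_W\}$, for $i\in F$. Any $p$
points from distinct classes are $W$-independent, so the first part of the proof
gives (ii). Given two classes, choose $p-1$ points from distinct other classes.
The base flats through these points match the two classes bijectively. So all
classes have the same size $d$, and (i) and the last assertion follow. Finally
$d\geq2$, because $W\neq L_F$.
\end{proof}

When $h=3$, an \emph{axis} of $W_G$ is a one-dimensional subspace spanned by a
vector that equals $1$ on two classes and $-1$ on the other two. Thus $W_G$ has
exactly three axes.

\begin{lemma}\label{lem:share}
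Let $G$ and $G'$ be large flats of $\N$ such that $D=W_G\cap W_{G'}$ has dimension
$p-2$. If $W_G$ and $W_{G'}$ have a base flat in common, then $p=h=3$ and $D$ is an
axis of $W_G$.
\end{lemma}

\begin{proof}
Write $W=W_G$ and $W'=W_{G'}$, and let $X$ be a common base flat. For $i\in X$, let
$\pi_i$ and $\pi'_i$ be the classes of $W$ and $W'$ that contain $i$.

We claim that every $(p-2)$-subset $T_0$ of $X$ is $D$-independent. Otherwise
some nonzero $\lambda\in D$ vanishes on $T_0$. For distinct
$i,j\in X\setminus T_0$, let $\mu\in W$ and $\mu'\in W'$ both restrict to
$e_i-e_j$ on $X$. Then $\lambda(\mu-\mu')\in\Im(\M/T_0)$, and
Lemma~\ref{lem:LY}(i) gives $\mu=\mu'$. Hence $\pi_i=\pi'_i$ for all
$i\in X\setminus T_0$. There are at least three such $i$. Exchange any element of
$T_0$ for one of them, and take for $\lambda$ the difference of the indicator
vectors of the classes of two others. The same argument then shows that all the
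classes agree. So $W=W'$, which is absurd.

Since $W\neq W'$, we may assume that there is a point
$j\in\pi_l\setminus\pi'_l$ for some $l\in X$. On $D$ we have $\xi_l=\xi_j$, and
$\xi_j$ is zero or equals $\xi_{l'}$ for some $l'\in X-l$. So $X$ has a subset of at
most two elements that is not $D$-independent. The claim forces $p=3$.

Now $D=\C\lambda$, and by the claim $\lambda$ has no zero on $X$. Hence $W$ and $W'$
have the same support and the same class size $d$. The space $D$ consists of the
vectors of sum zero that are constant on the blocks of the finest common
coarsening of the two partitions into classes. So there are exactly two blocks
$P$ and $P'$. They are unions of $m$ and $m'$ classes of either partition, where
$m+m'=h+1\geq4$.

The two partitions differ, so we may assume that $P$ contains points $i,l$ that
lie in one class $\pi$ of $W$ and in distinct classes of $W'$. In particular
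$m\geq2$. For $j\in P'$, the flat $X_j=\cl\{i,l,j\}$ is a base flat of $W'$ and is
not a base flat of $W$. By Lemma~\ref{lem:net}(ii), it meets only two classes of
$W$, namely $\pi$ and the class of $j$.

Suppose that $m\geq3$, and let $\pi'\subseteq P$ be a class of $W'$ containing
neither $i$ nor $l$. Each point of $\pi'$ lies with $i$ and $l$ in a base flat of
$W'$, which is some $X_j$. Hence $\pi'\cup\{i,l\}\subseteq\pi$, contrary to
$|\pi|=|\pi'|$. So $m=2$ and $m'\geq2$. Then $X_j\cap P'$ contains two points that
lie in one class of $W$ and in distinct classes of $W'$. The same argument gives
$m'=2$. Thus $h=3$ and $D$ is an axis.
\end{proof}

\begin{lemma}\label{lem:none}
If $p\leq2k-3$ and \eqref{eq:hyp} holds, then there are no exceptional flats.
\end{lemma}

\begin{proof}
Suppose otherwise. Let $\Delta$ be the greatest number of large flats, in either
matroid, that contain a given set of $p-1$ elements. Call a $(p-1)$-set
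\emph{extremal} if it lies in $\Delta$ large flats. We may assume that some
$T'\subseteq E'$ is extremal. Let $G_1,\dots,G_\Delta$ be the large flats
containing it, in any order, and put $W_s=W_{G_s}$ and $D=W_{T'}$. The sets
$G_s\setminus T'$ are pairwise disjoint, so the subspaces $W_s/D$ of $V/D$ are
independent.

Let $F$ be a base flat of $W_1$. Call a $(p-1)$-subset $T$ of $F$ \emph{good} if
the forms $\xi_i|_D$, $i\in T$, are nonzero, are pairwise distinct, and span $D^*$.
Good sets exist. Indeed, the forms $\xi_i|_D$, $i\in F$, span $D^*$ and have sum
zero, so besides a basis of $p-2$ forms they include a further nonzero form.

Let $T$ be good. For each $s$, its points lie in distinct classes of $W_s$. So the
set $\mathcal{B}_s$ of base flats of $W_s$ containing $T$ has at least two members.
By Lemma~\ref{lem:residue}(ii),
\[
W_s^T\subseteq\bigoplus_{X\in\mathcal{B}_s}L_{X\setminus T}.
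\]
The spaces $W_s^T$ and $L_{X\setminus T}$ all have dimension $h-p+1>0$. The spaces
$W_s^T$ are independent, because $D^T=0$. Hence the union of any $t$ of the sets
$\mathcal{B}_s$ has at least $t$ members. On the other hand, $T$ lies in at most
$\Delta$ large flats. It follows that $T$ is extremal. It also follows that
$\mathcal{B}_1$ meets $\mathcal{B}_2\cup\dots\cup\mathcal{B}_\Delta$, since otherwise
$T$ would lie in at least $2+(\Delta-1)$ large flats. By Lemma~\ref{lem:share},
$p=h=3$ and $D$ is an axis of $W_1$.

We have proved that whenever an extremal set lies in a large flat, the subspace
of the set is an axis of the subspace of the flat. Since $D$ is an axis of $W_1$,
four of the six pairs $T\subseteq F$ are good, and hence extremal. Interchanging
$\M$ and $\N$, we find that the four distinct subspaces $L_T$ are axes of $L_F$.
But $L_F$ has only three axes.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:rigid}}

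\begin{proof}[\rm\textbf{Proof of Theorem~\ref{thm:rigid}}]
Put $k=g-1$. Hypothesis \eqref{eq:hyp} is vacuous for $p=k$. By
Lemma~\ref{lem:none} and induction on $p$, all nonempty cyclic flats of rank at
most $2k-3=2g-5$ are common. So \eqref{eq:hyp} holds for $p=2k-2=2g-4$. By
Lemma~\ref{lem:propagate}, the cyclic flats of this rank that are not minimal are
common as well. This proves (i).

The correspondence between common flats preserves sizes and inclusions, and
hence also minimality. Lemma~\ref{lem:link} counts the remaining minimal cyclic
flats of rank $2g-4$. This proves (ii).
\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem~\ref{thm:main}}]
Let $r\leq2g-3$, and let $\N$ be simple with $\OS(\N)\cong\OS(\M)$. We may assume
that $\M$ is nonempty. By Lemma~\ref{lem:reduce}, the reduced algebras are
isomorphic, and $\N$ has the same $n$, $r$ and $g$. If $g=\infty$, both matroids
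are free. So assume that $g<\infty$.

Theorem~\ref{thm:rigid}(i), applied to the isomorphism and to its inverse,
matches the cyclic flats described there, and preserves ranks, sizes and
inclusions. A minimal cyclic flat of rank $2g-4$ is incomparable with every other
nonempty cyclic flat of rank at most $2g-4$. So by Theorem~\ref{thm:rigid}(ii),
the matching extends to an isomorphism between the labelled posets of all cyclic
flats of rank at most $2g-4$.

The only other possible cyclic flat is the ground set, when $r=2g-3$. It is
cyclic exactly when no cyclic flat $Z$ of smaller rank has $|Z|-\rk Z=n-r$. Hence
$\M$ and $\N$ have the same configuration, and so also the same number of
coloops. Eberhardt~\cite[Theorem 4.1]{Eb} proved that the configuration of a
matroid without loops and coloops determines its Tutte polynomial. Each coloop
contributes a factor $x$. Therefore $T_{\M}(x,y)=T_{\N}(x,y)$.

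Now let $r\geq2g-2$. Let $\M$ be the direct sum of two $g$-element circuits and
$r-2g+2$ coloops. Let $\N$ be the direct sum of the parallel connection of two
$g$-element circuits and $r-2g+3$ coloops. Both are simple, of rank $r$ and girth
$g$. By \cite{EF} (see also \cite[Section 3]{Falk2001}), the direct sum of two
matroids has the same Orlik--Solomon algebra as their parallel connection with a
coloop added. Hence $\OS(\M)\cong\OS(\N)$. Counting bases gives
$T_{\M}(1,1)=g^2$ and $T_{\N}(1,1)=(g-1)^2+2(g-1)=g^2-1$.
\end{proof}

A simple paving matroid has $r\leq g\leq2g-3$, and every simple matroid of rank at
most three is paving. So the following corollary contains Theorem~\ref{thm:LWL}.

\begin{corollary}
If $\M$ is a simple paving matroid of any rank, then $\OS(\M)$ determines
$T_{\M}(x,y)$.
\end{corollary}

One rank below the bound, we can say exactly when two algebras are isomorphic.
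Let $\Gamma(\M)$ be the graph on $E$ whose edges are the two-element sets that
are intersections of cyclic flats.

\begin{corollary}\label{cor:class}
Let $\M$ and $\N$ be nonempty simple matroids, where $\M$ satisfies $r\leq2g-4$.
\begin{enumerate}
\item[\rm(i)] $\OS(\M)\cong\OS(\N)$ if and only if there are a linear isomorphism
$\varphi\colon L_E\to L_{E'}$ and a rank-preserving bijection $F\mapsto F'$ between
the cyclic flats of $\M$ and $\N$ such that $\varphi(L_F)=L_{F'}$ for all $F$. Here
$E'$ is the ground set of $\N$.
\item[\rm(ii)] If $\Gamma(\M)$ is $3$-connected, then $\OS(\M)\cong\OS(\N)$ implies
$\M\cong\N$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Sufficiency follows from \eqref{eq:ideal} and Lemma~\ref{lem:reduce}. For
necessity, every proper flat has rank at most $2g-5$, so
Theorem~\ref{thm:rigid}(i) applies to all proper cyclic flats. The ground sets
are both cyclic or both not, by Theorem~\ref{thm:main}.

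(ii) Take $\varphi$ as in (i). The edges of $\Gamma(\M)$ correspond to the
one-dimensional intersections of the spaces $L_F$. So $\varphi$ induces an
isomorphism between the cycle matroids of $\Gamma(\M)$ and $\Gamma(\N)$. Both
graphs have $n$ vertices. By Whitney's theorem (see \cite[Section 5.3]{Oxley}),
this isomorphism comes from a bijection $\theta\colon E\to E'$. Thus
$\varphi(e_i-e_j)=c_{ij}(e_{\theta i}-e_{\theta j})$ for every edge $ij$. The
scalars $c_{ij}$ agree along each cycle, so they are all equal. Hence
$\varphi(L_S)=L_{\theta S}$ for every $S\subseteq E$. By (O1), $\theta$ is a matroid
isomorphism.
\end{proof}

For example, the blocks of a Steiner system $S(t,s,n)$ with $t<s<n$ are the
hyperplanes of a matroid with $r=g=t+1$. If $t\geq3$, then $r\leq2g-4$. Moreover
$\Gamma(\M)$ is complete, since each $(t-1)$-set is the intersection of two blocks.
So such a system is determined up to isomorphism by its Orlik--Solomon algebra.
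This fails for $t=2$.

\begin{proposition}\label{prop:plane}
Let $\Pi$ be a finite projective plane and $\Pi^*$ its dual plane, regarded as
matroids of rank three. Then $\OS(\Pi)\cong\OS(\Pi^*)$.
\end{proposition}

\begin{proof}
Let $\varphi$ send each basis vector for $\Pi^*$, which is indexed by a line of
$\Pi$, to the indicator vector of that line. The incidence matrix of $\Pi$ is
invertible over $\C$, and all lines have the same size. So $\varphi$ restricts to
an isomorphism between the two spaces of vectors of sum zero.

A line of $\Pi^*$ is the pencil of lines through a point $i$ of $\Pi$. Its subspace
is mapped to the space $U$ of vectors of sum zero that vanish at $i$ and are
constant on $X-i$ for each line $X\ni i$. For $\lambda,\mu\in U$ we have
$\lambda\mu=\sum_Y\rho_Y(\lambda\mu)$, summed over all lines $Y$. The term for $Y$
is zero if $i\in Y$, and lies in $\La^2L_Y$ otherwise. So $\varphi$ maps
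$\rI_2(\Pi^*)$ into $\rI_2(\Pi)$, and these spaces have the same dimension. In
degrees three and higher, both reduced ideals contain everything. Now apply
Lemma~\ref{lem:reduce}.
\end{proof}

\begin{remark}
Falk~\cite[Section 3]{Falk2001} asked whether two matroids with isomorphic
Orlik--Solomon algebras must be isomorphic, provided that neither is a truncation
or a parallel connection. Proposition~\ref{prop:plane} shows that the answer over
$\C$ is no, because the Hall plane of order $9$ is not isomorphic to its dual
(see \cite{HP}). A projective plane is not a parallel connection, since it is not
the union of two lines. It is not the truncation of a matroid of rank four, since
a line and a point off it generate the whole plane under joining by lines. The
proposition also shows that for $g=3$ the count in Theorem~\ref{thm:rigid}(ii)
cannot be replaced by the conclusion of part (i). By contrast, Shaw and
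Werner~\cite{SW} showed that an \emph{integral} isomorphism of coarse Bergman fans
in rank three forces the matroids to be isomorphic.
\end{remark}

\section{Conclusion}

The Orlik--Solomon algebra determines the Tutte polynomial of every simple
matroid of girth $g$ and rank $r$ if and only if $r\leq2g-3$. In this range it
determines the configuration, and therefore also the $\mathcal{G}$-invariant
\cite{BK}. The results hold over every field of characteristic zero, since a
given isomorphism is defined over a finitely generated subfield, which embeds in
$\C$.

Two questions are not settled here. First, the proofs use characteristic zero,
notably in Lemma~\ref{lem:LY}, and we do not know whether Theorem~\ref{thm:main}
holds in positive characteristic, even for $g=3$. Second, for $g\geq4$ we have
only counted the minimal cyclic flats of rank exactly $2g-4$. We do not know
whether every isomorphism also preserves their subspaces. If it does, then
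Corollary~\ref{cor:class} extends to $r=2g-3$ for these $g$.

\begin{thebibliography}{99}

\bibitem{BZ}
J. Bell, J.J. Zhang, An isomorphism lemma for graded rings, Proc. Amer. Math.
Soc. 145 (2017) 989--994.

\bibitem{BK}
J.E. Bonin, J.P.S. Kung, The $\mathcal{G}$-invariant and catenary data of a
matroid, Adv. in Appl. Math. 94 (2018) 39--70.

\bibitem{CDFV}
D. Cohen, G. Denham, M. Falk, A. Varchenko, Vanishing products of one-forms and
critical points of master functions, in: Arrangements of Hyperplanes---Sapporo
2009, Adv. Stud. Pure Math., Vol. 62, Math. Soc. Japan, Tokyo, 2012, pp. 75--107.

\bibitem{CF}
R. Cordovil, D. Forge, A note on Tutte polynomials and Orlik--Solomon algebras,
European J. Combin. 24 (2003) 1081--1087.

\bibitem{Eb}
J.N. Eberhardt, Computing the Tutte polynomial of a matroid from its lattice of
cyclic flats, Electron. J. Combin. 21 (3) (2014) P3.47.

\bibitem{EF}
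C.J. Eschenbrenner, M.J. Falk, Orlik--Solomon algebras and Tutte polynomials,
J. Algebraic Combin. 10 (1999) 189--199.

\bibitem{Falk1997}
M. Falk, Arrangements and cohomology, Ann. Comb. 1 (1997) 135--157.

\bibitem{Falk2001}
M. Falk, Combinatorial and algebraic structure in Orlik--Solomon algebras,
European J. Combin. 22 (2001) 687--698.

\bibitem{FY}
M. Falk, S. Yuzvinsky, Multinets, resonance varieties, and pencils of plane
curves, Compos. Math. 143 (2007) 1069--1088.

\bibitem{HP}
D.R. Hughes, F.C. Piper, Projective Planes, Springer, New York, 1973.

\bibitem{LY}
A. Libgober, S. Yuzvinsky, Cohomology of the Orlik--Solomon algebras and local
systems, Compos. Math. 121 (2000) 337--361.

\bibitem{LWL}
J. Luo, T. Wu, H.-J. Lai, Orlik--Solomon algebras determine the Tutte polynomials
of matroids of rank at most three, arXiv:2610.21812, 2026.

\bibitem{OS}
P. Orlik, L. Solomon, Combinatorics and topology of complements of hyperplanes,
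Invent. Math. 56 (1980) 167--189.

\bibitem{Oxley}
J. Oxley, Matroid Theory, second ed., Oxford University Press, Oxford, 2011.

\bibitem{SW}
K. Shaw, A. Werner, On the birational geometry of matroids, arXiv:2207.13639,
2022.

\bibitem{Yuz}
S. Yuzvinsky, Orlik--Solomon algebras in algebra and topology, Russian Math.
Surveys 56 (2) (2001) 293--364.

\end{thebibliography}
\end{document}
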